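\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}

\title{Real roots of the Durfee polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Durfee polynomial of the partitions of $n$ has only real and simple roots, for all sufficiently large~$n$. This settles a 1998 conjecture of Canfield, Corteel and Savage apart from finitely many~$n$. We also find the distribution of the roots. The proofs use a Hardy--Ramanujan type formula on the negative axis and the Rademacher series for pairs of partitions.

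\smallskip
\noindent\textbf{MSC classes:} 05A17, 11P82, 26C10
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The \emph{Durfee square} of a partition is the largest square that fits in its Young diagram. Let $P(n,d)$ count the partitions of $n$ whose Durfee square has side~$d$. The \emph{Durfee polynomial} is
\[ D_n(y)\,=\,\sum_{d=1}^{\lfloor\sqrt n\rfloor}P(n,d)\,y^d . \]
For example, $D_{10}(y)=10y+30y^2+2y^3$, and $D_n(1)$ is the partition function~$p(n)$. Many polynomials in enumeration have only real roots, among them the Eulerian and the matching polynomials. The following conjecture of~\cite{CCS} adds $D_n$ to this list (see Section~\ref{sec:final} for its history).

\begin{con}[Canfield--Corteel--Savage]\label{con}
For every $n\ge1$, all roots of $D_n(y)$ are real.
\end{con}

\begin{thm}\label{main}
There is an $n_0$ such that for all $n\ge n_0$, the roots of $D_n(y)$ are real and simple.
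\end{thm}

The constant $n_0$ is effective, but we have not computed it. Thus finitely many cases of Conjecture~\ref{con} are not covered here.

The idea comes from the proof by DeSalvo and Pak~\cite{DP} that $p(n)$ is log-concave for $n>25$. They check the inequality for the main term of the Rademacher series, and show that the remainder is smaller than the margin by which it holds. We do the same for the inequalities
\begin{equation}\label{signs}
(-1)^d\,D_n(-s_d^2)\,>\,0,\qquad 1\le d\le\lfloor\sqrt n\rfloor,
\end{equation}
at suitable points $0<s_1<s_2<\cdots$. There are two new difficulties. The sums in~\eqref{signs} are often exponentially smaller than their largest terms. Moreover, every root must be accounted for, from those of size $n^{-2}$ to those of size $\exp(cn^{1/4})$.

Theorem~\ref{main} implies that $P(n,d)$ is strictly log-concave in the whole range $1\le d\le\sqrt n$, for large $n$ (Corollary~\ref{cor:lc}). Its proof also locates the roots (Corollary~\ref{cor:count}).

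\smallskip

In Section~\ref{sec:proof} we deduce Theorem~\ref{main} from three propositions, on the small, middle and large roots. These are proved in Sections~\ref{sec:small}, \ref{sec:mid} and~\ref{sec:large}. The corollaries are in Section~\ref{sec:dist}, and earlier work is discussed in Section~\ref{sec:final}. Throughout, $n$ is large, $c$ denotes positive absolute constants, implied constants are absolute, and every $o(1)$ is uniform as $n\to\infty$.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\noindent
Removing the Durfee square leaves two partitions with parts at most~$d$, after conjugating one of them. Hence
\begin{equation}\label{gf}
\sum_{n}P(n,d)\,q^n\,=\,\frac{q^{d^2}}{(1-q)^2(1-q^2)^2\cdots(1-q^d)^2}\,.
\end{equation}
Let $\Lambda(u)=-\Li_2(-u)=\int_0^u\log(1+z)\,dz/z$. Recall the inversion formula
\begin{equation}\label{inv}
\Lambda(u)+\Lambda(1/u)\,=\,\frac{\pi^2}{6}+\frac12\log^2u,\qquad u\notin(-\infty,0].
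\end{equation}
For $s>0$, put $L=\log s$ and $s_*=\min(s,1)$, and define $A=A(s)=2\Lambda(is)=a+ib$. Thus
\[ a=\int_0^s\log(1+\rho^2)\,\frac{d\rho}{\rho}>0,\qquad b=2\int_0^s\arctan\rho\,\frac{d\rho}{\rho}>0 . \]
Write $\sqrt A=R+iS$ with $R>S>0$, so that $R^2-S^2=a$ and $2RS=b$. For $s\le1$ we have $a\le b\asymp s$ and $R\asymp S\asymp\sqrt s$. As $s\to0$,
\begin{equation}\label{smalls}
A=2is+O(s^2),\qquad R,\,S=\sqrt s\,\bigl(1+O(s)\bigr).
\end{equation}
For $s\ge1$, Equation~\eqref{inv} gives
\begin{equation}\label{larges}
A(s)\,=\,\Bigl(L+\frac{\pi i}2\Bigr)^2+\frac{\pi^2}3-\overline{A(1/s)} .
\end{equation}
In particular, $a(1)=\pi^2/24$. Since $a(1/s)\le a(1)$ and $b(1/s)\le2/s$, we obtain for $s\ge1$
\begin{equation}\label{consts}
R^2\ge a\ge L^2+\frac{\pi^2}{24},\qquad b=\pi L+b(1/s),\qquad L\,b(1/s)\le\frac2e ,
\end{equation}
as well as $R\asymp1+L$ and $S\asymp1$. Thus $S^2\asymp s_*$ for all~$s$.

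Let $\kappa=is/(1+is)$, so that $|\kappa|\asymp s_*$ and $\arg\kappa=\pi/2-\arctan s$. Our main term and its continuous argument are
\begin{equation}\label{Z}
Z(s)\,=\,\frac{\sqrt A}{4\pi n\sqrt\kappa}\;e^{2\sqrt{An}},\qquad
\psi(s)\,=\,2S\sqrt n+\frac12\bigl(\arg A-\arg\kappa\bigr).
\end{equation}
Finally, let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function~$J_0$, and put
\[ C=\frac{\pi}{\sqrt3}\,,\qquad d_1=\bigl\lfloor\sqrt{n-n^{5/7}}\bigr\rfloor,\qquad d_*=\lfloor\sqrt n\rfloor . \]

\begin{prop}\label{p:small}
If $j_d\le2.3\log n$, then \eqref{signs} holds with $s_d=j_d^2/(4n)$.
\end{prop}

\begin{prop}\label{p:mid}
For $1.21\,(\log n)^2/n\le s\le\exp(2n^{1/7})$, we have
\[ D_n(-s^2)\,=\,2\,|Z(s)|\,\bigl(\cos\psi(s)+o(1)\bigr). \]
\end{prop}

\begin{prop}\label{p:large}
For $d_1\le d<d_*$, let $s_d=\bigl(P(n,d-1)/P(n,d+1)\bigr)^{1/4}$. These numbers are strictly increasing and satisfy~\eqref{signs}. Furthermore,
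\[ \log s_{d_1}\sim Cn^{1/7}\qquad\text{and}\qquad\psi(s_{d_1})=\pi d_1+o(1). \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Recall that $j_d=\pi(d-\frac14)+o(1)$ as $d\to\infty$, see~\cite[\S15.53]{W}. Choose $d_0$ with $2.2\log n\le j_{d_0}\le2.3\log n$. Take $s_1,\dots,s_{d_0}$ from Proposition~\ref{p:small}, and $s_{d_1},\dots,s_{d_*-1}$ from Proposition~\ref{p:large}. Since $C<2$, Proposition~\ref{p:mid} applies on all of $[s_{d_0},s_{d_1}]$. By~\eqref{smalls} and Proposition~\ref{p:large},
\[ \psi(s_{d_0})=j_{d_0}+o(1)=\pi\bigl(d_0-\tfrac14\bigr)+o(1),\qquad \psi(s_{d_1})=\pi d_1+o(1). \]
For $d_0<d<d_1$, let $s_d$ be the first point after $s_{d_0}$ where $\psi=\pi d$. These points increase, lie below $s_{d_1}$, and satisfy~\eqref{signs} by Proposition~\ref{p:mid}. Lastly, \eqref{signs} holds for $d=d_*$ once $s_{d_*}$ is large enough.

Thus $D_n$ has $d_*-1$ distinct negative roots. It also vanishes at $0$, and its degree is~$d_*$.
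\end{proof}

\section{Small roots}\label{sec:small}

\begin{lemma}\label{l:simplex}
For all $d\ge1$, we have
\[ P(n,d)\,=\,\frac{n^{2d-1}}{d!^2\,(2d-1)!}\,\Bigl(1+O\Bigl(\frac{d^3}n\Bigr)\Bigr). \]
\end{lemma}

\begin{proof}
For $d>\sqrt n$ this is trivial. Otherwise, by~\eqref{gf}, $P(n,d)$ counts the nonnegative integer points in the simplex $\sum w_ix_i\le n-d^2$, where the $2d-1$ weights are $1,2,2,\dots,d,d$. Their sum is $d^2+d-1$. Attaching a unit cube to each point and comparing volumes gives
\[ (n-d^2)^{2d-1}\,\le\,d!^2\,(2d-1)!\,P(n,d)\,\le\,(n+d-1)^{2d-1}, \]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
We use the classical product formula \cite[\S5.41]{W}
\[ J_0(x)I_0(x)\,=\,\sum_{k\ge0}\frac{(-1)^k(x/2)^{4k}}{k!^2\,(2k)!}\,. \]
Let $s=x^2/(4n)$ with $x\ge1$. Since $(4k)!\le64^k\,k!^2\,(2k)!$, Lemma~\ref{l:simplex} gives
\[ nD_n(-s^2)\,=\,\frac x2\,\bigl(J_0I_0\bigr)'(x)+O\Bigl(\frac1n\sum_{k\ge1}\frac{k^4(\sqrt2\,x)^{4k}}{(4k)!}\Bigr)
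\,=\,\frac x2\,\bigl(J_0I_0\bigr)'(x)+O\Bigl(\frac{x^4e^{\sqrt2\,x}}{n}\Bigr). \]
At $x=j_d$ the main term is $\frac x2J_0'(x)I_0(x)$. It has sign $(-1)^d$ and size $\asymp e^x$, since $|J_0'(j_d)|\asymp j_d^{-1/2}$ and $I_0(x)\asymp e^x/\sqrt x$. The error is smaller because $2.3\,(\sqrt2-1)<1$.
\end{proof}

\section{Middle roots}\label{sec:mid}

\noindent
Let $s$ be as in Proposition~\ref{p:mid}. Define
\[ t_0=\sqrt{A/n}=\sigma+i\tau_0,\qquad U=n\sigma=\frac{R^2}{\sigma},\qquad N=\frac{S^2}{\sigma}<U . \]
Here $\sigma=R/\sqrt n=o(1)$. We have $N\asymp\sqrt{sn}$ for $s\le1$, and $N\asymp\sqrt n/(1+L)$ for $s\ge1$. Together with~\eqref{smalls}, this gives
\begin{equation}\label{N}
N\ge1.09\log n\ \ \text{ for all $s$},\qquad N\gg n^{5/14}\ \ \text{ for $s\ge1/2$}.
\end{equation}
Note also that
\begin{equation}\label{Zsize}
|Z(s)|\,\asymp\,\frac{\sigma\,e^{2U}}{\sqrt{UN}}\,=\,\frac{R\,e^{2U}}{Sn}\,>\,\frac{e^{2U}}n\,.
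\end{equation}

Write $t=\sigma+i\tau$, $q=e^{-t}$, $\xi=\tau/\sigma$ and $\xi_0=\tau_0/\sigma=S/R$. By Euler's identity,
\[ F(u,t)\,:=\,\prod_{k\ge0}\bigl(1+ue^{-(k+1/2)t}\bigr)\,=\,\sum_{d\ge0}\frac{u^de^{-d^2t/2}}{(1-q)\cdots(1-q^d)}\,. \]
By~\eqref{gf}, the mean of $F(ise^{i\varphi},t)F(ise^{-i\varphi},t)$ over $\varphi$ is therefore $1+\sum_{n\ge1}D_n(-s^2)q^n$. The substitution $(\varphi,\tau)\mapsto(\pi-\varphi,-\tau)$ conjugates this product. Hence $D_n(-s^2)=2\re\mathcal J$, where
\begin{equation}\label{J}
\mathcal J\,=\,\frac1{4\pi^2}\int_{-\pi}^{\pi}\int_{-\pi/2}^{\pi/2}e^{nt}\,F(ise^{i\varphi},t)\,F(ise^{-i\varphi},t)\,d\varphi\,d\tau .
\end{equation}
We will show that $\mathcal J=Z(s)(1+o(1))$.

\begin{lemma}\label{l:minor}
For $|u|=s$ and $0<|\tau|\le\pi$, we have
\[ \log|F(u,t)|\,\le\,\frac{a}{2\sigma}+\frac{\pi s_*}{|\tau|}\,. \]
\end{lemma}

\begin{proof}
Let $z_k=ue^{-(k+1/2)t}$ and $\rho_k=|z_k|$. Since $\log(1+x)\le x$,
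\[ \log|1+z_k|\,\le\,\frac12\log(1+\rho_k^2)+\frac{\rho_k}{1+\rho_k^2}\,\cos(\arg z_k). \]
The function $\frac12\log(1+s^2e^{-2\sigma x})$ is convex in~$x$. So the first terms sum to at most its integral over $x\ge0$, which is $a/(2\sigma)$.

The weights $\rho_k/(1+\rho_k^2)$ are unimodal in $k$ and at most~$s_*$, so each of their upper level sets is an interval. The sum of $\cos(\arg z_k)$ over an interval is at most $1/|\sin(\tau/2)|\le\pi/|\tau|$. Integrating over the levels bounds the second sum by $\pi s_*/|\tau|$.
\end{proof}

Fix an absolute constant $M\ge2$ such that $2\pi s_*/M\le S^2/20$ for all~$s$. For $|\xi|\le M$ we need finer estimates. Define
\[ g(\zeta)=\Lambda(e^\zeta)\quad(\re\zeta<0),\qquad g(\zeta)=\frac{\zeta^2}2+\frac{\pi^2}6-\Lambda(e^{-\zeta})\quad(\re\zeta>0). \]
By~\eqref{inv}, $g$ is analytic on $\Omega=\mathbb C\setminus\{iy:|y|\ge\pi\}$ and extends continuously to $\pm\pi i$. We have
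\[ e^{g'(\zeta)}=1+e^\zeta,\qquad g'''(\zeta)=\frac1{4\cosh^2(\zeta/2)}\,. \]
Call $\zeta$ \emph{admissible} if $\re\zeta<0$ or $|\im\zeta-\xi\re\zeta|\le\pi$. In this case the ray $\{\zeta-tx:x\ge0\}$ lies in $\Omega\cup\{\pm\pi i\}$. Every $u\ne0$ has an admissible logarithm.

\begin{lemma}\label{l:midpoint}
Let $|\xi|\le M$ and let $\zeta$ be admissible. Then
\begin{equation}\label{crude}
\log|F(e^\zeta,t)|\,\le\,\re\frac{g(\zeta)}t+O(\log n).
\end{equation}
If the ray stays at distance at least $1/4$ from the odd multiples of $\pi i$, then
\begin{equation}\label{fine}
F(e^\zeta,t)\,=\,\exp\Bigl(\frac{g(\zeta)}t+O(\sigma)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x)=g'(\zeta-tx)$. Then $\sum_{k\ge0}G(k+\frac12)$ is a logarithm of $F(e^\zeta,t)$, and $\int_0^\infty G=g(\zeta)/t$. The midpoint rule on $[k,k+1]$ has error $O(\sigma^2\max|g'''|)$, the maximum being taken over the corresponding piece of the ray. Under the distance condition we have $g'''(z)\ll e^{-|\re z|}$ on the ray, and summing over $k$ gives~\eqref{fine}.

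In general, $|g'''(z)|\le(\re z)^{-2}$. So the pieces on which $|\re z|\ge\sigma$ contribute a total error $O(1)$. There are $O(1)$ other pieces, and on these $\log|1-e^{\re z}|\le\re G\le\log3$. Each contributes $O(\log(1/\sigma))=O(\log n)$ to the upper bound.
\end{proof}

For $|\varphi|\le\pi/2$, call $\zeta_\pm=L+i(\pi/2\pm\varphi)$ the \emph{principal pair} of logarithms of $ise^{\pm i\varphi}$. Both are admissible when $s\le1$. For this pair, write $B_s(\varphi)=g(\zeta_+)+g(\zeta_-)$. We have $g''(L+\pi i/2)=\kappa$, and $g''''(\zeta_\pm)\ll e^{-|L|}\le s_*$ for $|\varphi|\le1$. Therefore
\begin{equation}\label{taylor}
B_s(\varphi)\,=\,A-\kappa\varphi^2+O(s_*\varphi^4),\qquad|\varphi|\le1 .
\end{equation}
We use the rescaled coordinates $\alpha=\sqrt U\,(\xi-\xi_0)$ and $\gamma=\sqrt N\,\varphi$.

\begin{lemma}\label{l:peak}
Let $|\xi|\le M$ and $|\varphi|\le\pi/2$. Then
\begin{equation}\label{peak}
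\re\Bigl(nt+\frac{B_s(\varphi)}t\Bigr)\,\le\,2U-c\,(\alpha^2+\gamma^2).
\end{equation}
If $s>1$, and $B=g(\zeta_+)+g(\zeta_-)$ for any other pair of logarithms of $ise^{\pm i\varphi}$, then
\begin{equation}\label{other}
\re\Bigl(nt+\frac Bt\Bigr)\,\le\,2U-c\,\frac{\sqrt n}{R^3}\,.
\end{equation}
\end{lemma}

\begin{proof}
For every complex $B$, completing the square and using $R^2=a+b^2/(4R^2)$ gives
\begin{equation}\label{square}
\re\Bigl(nt+\frac Bt\Bigr)=2U-\frac{\bigl(R\xi-\im B/(2R)\bigr)^2+\Delta}{\sigma(1+\xi^2)},\qquad
\Delta:=a-\re B+\frac{b^2-(\im B)^2}{4R^2}\,.
\end{equation}

Suppose first that $s\le1$. Then $B_s(\varphi)=\int_0^s\log(1-\rho^2+2i\rho\cos\varphi)\,d\rho/\rho$. We claim that
\begin{equation}\label{facts}
0\le a-\re B_s(\varphi)\le\frac{\varphi^2}2,\qquad \im B_s(\varphi)\ge0,\qquad b-\im B_s(\varphi)\asymp s\varphi^2 .
\end{equation}
Indeed, $|1-\rho^2+2i\rho\cos\varphi|\le1+\rho^2$, so $a-\re B_s(\varphi)$ is nonnegative and increases with~$s$. At $s=1$ it equals $\varphi^2/2$, since $\re g(iy)=\pi^2/12-y^2/4$ for $|y|\le\pi$ by~\eqref{inv}. Next,
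\[ \im B_s(\varphi)\,=\,\int_0^s\arctan\Bigl(\frac{2\rho\cos\varphi}{1-\rho^2}\Bigr)\frac{d\rho}\rho\,. \]
The integrand is nonnegative and largest at $\varphi=0$, and the range $\rho\le s/2$ already gives $b-\im B_s(\varphi)\gg s\varphi^2$. The matching upper bound follows from~\eqref{taylor} for $|\varphi|\le1$, and from $b\ll s$ otherwise. This proves~\eqref{facts}. For $B=B_s(\varphi)$ we conclude that $\Delta\ge b\,(b-\im B)/(4R^2)\gg s\varphi^2$.

Now suppose that $s>1$. An arbitrary pair of logarithms has the form $\zeta_\pm=L+i(\theta\pm\varphi')$, where
\[ \theta=\frac\pi2+\pi(k_++k_-),\qquad\varphi'=\varphi+\pi(k_+-k_-),\qquad k_\pm\in\mathbb Z . \]
Note that $|\varphi'|\ge|\varphi|$. Unless the pair is principal, $|\theta|\ge3\pi/2$ or $|\varphi'|\ge\pi/2$. By the definition of~$g$,
\begin{equation}\label{Binv}
B\,=\,(L+i\theta)^2-\varphi'^2+\frac{\pi^2}3-\overline{B_{1/s}(\varphi)} .
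\end{equation}
Put $b'=b(1/s)$. From \eqref{larges}, \eqref{Binv}, and \eqref{facts} at $1/s$, we get
\[ a-\re B\,\ge\,\theta^2-\frac{\pi^2}4+\frac{\varphi'^2}2,\qquad|\im B|\,\le\,2L|\theta|+b' . \]
Hence
\[ \Delta\,\ge\,\frac{\varphi'^2}2+h(|\theta|)-h(\pi/2),\qquad\text{where}\quad h(y)=y^2-\frac{(2Ly+b')^2}{4R^2}\,. \]
For $y\ge\pi/2$, the bounds~\eqref{consts} give
\[ R^2h'(y)\,=\,2y(R^2-L^2)-Lb'\,\ge\,\frac{\pi^3}{24}-\frac2e\,>\,\frac12\,. \]
Thus $\Delta\ge\varphi^2/2$ for the principal pair, and $\Delta\gg R^{-2}$ for every other pair. The latter bound and~\eqref{square} prove~\eqref{other}.

For the principal pair and all $s$, we now have $\Delta\gg s_*\varphi^2$. Also $\im B=b+O(s_*\varphi^2)$, by \eqref{facts} and~\eqref{Binv}. Since $R^2\gg s_*$, it follows that
\[ R\xi-\frac{\im B}{2R}\,=\,R(\xi-\xi_0)+O\bigl(\sqrt{s_*}\,|\varphi|\bigr). \]
So the numerator in~\eqref{square} is $\gg R^2(\xi-\xi_0)^2+s_*\varphi^2\asymp\sigma(\alpha^2+\gamma^2)$, which proves~\eqref{peak}.
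\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mid}]
We split the integral~\eqref{J} into three parts.

\smallskip
\emph{The range $|\xi|>M$.} We have $a/\sigma=U-N$. By Lemma~\ref{l:minor} and the choice of $M$, the integrand is at most $\exp(2U-0.95N)$ in absolute value. As $0.95\cdot1.09>1$, this part is $o(|Z|)$ by \eqref{N} and~\eqref{Zsize}.

\smallskip
\emph{The box $|\alpha|,|\gamma|\le N^{1/10}$.} Here $\varphi=o(1)$ and $\xi=\xi_0+o(1)$, so $|\xi|\le2$. We check that \eqref{fine} applies to the principal pair. If $s\le1$, the two rays start at height $\pi/2+o(1)$ in the closed left half-plane. If $s>1$, they cross the imaginary axis at heights $\pi/2\pm\varphi-\xi L$. By~\eqref{consts} and $U\gg L^2N$,
\[ 0\le\xi_0L=\frac{\pi L^2+L\,b(1/s)}{2R^2}\le\frac\pi2,\qquad(\xi-\xi_0)L\ll N^{-2/5}. \]
So these heights lie in $[-o(1),\pi/2+o(1)]$. In both cases the rays satisfy $|\im z|\le\pi/2+1/2+o(1)$ whenever $|\re z|\le1/4$, as required.

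Now $nt+A/t=2\sqrt{An}+n(t-t_0)^2/t$ and $t-t_0=i\sigma\alpha/\sqrt U$. By \eqref{fine} and~\eqref{taylor}, the integrand in the box equals
\[ \exp\bigl(2\sqrt{An}-\mu_1\alpha^2-\mu_2\gamma^2+o(1)\bigr),\qquad\mu_1=\frac\sigma{t_0},\quad\mu_2=\frac\kappa{Nt_0}\,. \]
Both $\mu_i$ have modulus $\asymp1$. They also satisfy $|\arg\mu_i|\le3\pi/8$: we always have $0<\arg t_0<\pi/4$, while $\arg t_0\ge\pi/8$ for $s\le1$ and $\arg\kappa\le\pi/4$ for $s\ge1$. Since $d\tau\,d\varphi=\sigma\,d\alpha\,d\gamma/\sqrt{UN}$, the box contributes
\[ \bigl(1+o(1)\bigr)\,\frac{e^{2\sqrt{An}}}{4\pi^2}\cdot\frac\sigma{\sqrt{UN}}\cdot\frac\pi{\sqrt{\mu_1}\sqrt{\mu_2}}\,=\,\bigl(1+o(1)\bigr)\,Z(s). \]

\smallskip
\emph{The rest of the range $|\xi|\le M$.} If $s\le1/2$, then \eqref{fine} applies everywhere. By~\eqref{peak}, the integrand is $O(e^{2U-c(\alpha^2+\gamma^2)})$. Its integral outside the box is $o(|Z|)$ by~\eqref{Zsize}.

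If $s>1/2$, use~\eqref{crude}, with the principal pair when it is admissible and with any admissible pair otherwise. We have $N^{1/5}\gg n^{1/14}$ and $\sqrt n/R^3\gg n^{1/14}$. By Lemma~\ref{l:peak}, the integrand is at most $\exp(2U-cn^{1/14})$, so this part is again $o(|Z|)$.
\end{proof}

\section{Large roots}\label{sec:large}

\noindent
Here we follow~\cite{DP} closely. Let $p_2(m)$ count the ordered pairs of partitions of total size~$m$. The Rademacher series for $p_2$, see~\cite{RZ}, states that for $m\ge1$
\[ p_2(m)\,=\,\frac{2\pi}{12m-1}\sum_{k\ge1}\frac{A_k(m)}k\,I_2\Bigl(\frac{\pi\sqrt{12m-1}}{3k}\Bigr), \]
where $A_1(m)=1$ and $|A_k(m)|\le k$. Denote the first term by $T(m)$. As $I_2(y)/y^2$ is increasing, the other terms sum to $O(e^{C\sqrt m})$. Therefore
\begin{equation}\label{rad}
p_2(m)=T(m)\bigl(1+O(e^{-\sqrt m})\bigr),\qquad p_2(m)\asymp m^{-5/4}e^{2C\sqrt m}.
\end{equation}
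We also have $p_2(m)\le e^{2C\sqrt m}$ for all $m\ge0$, because $\sum p_2(m)e^{-mt}\le e^{\pi^2/(3t)}$ for $t>0$.

The asymptotics of $I_2$ give $\log T(z)=2C\sqrt z-\frac54\log z+O(1)$ for large $z$ with $|\arg z|\le\pi/4$. Define
\[ f(z)=\log T(n-z^2),\qquad m=n-d^2,\qquad r=m/\sqrt n . \]
Suppose $m\ge n^{3/5}$. On the disc $|z-d|\le r/10$ we have $|n-z^2-m|\le m/4$. So $f$ is analytic there, and Cauchy's estimates give
\begin{equation}\label{ders}
f'(d)=-\frac{2Cd}{\sqrt m}+O\Bigl(\frac{\sqrt n}m\Bigr),\qquad
f''(d)=-\frac{2Cn}{m^{3/2}}+O\Bigl(\frac n{m^2}\Bigr),\qquad
f'''(z)\ll\frac n{r\,m^{3/2}}\,.
\end{equation}
Put $d_2=\lfloor\sqrt{n-4n^{5/7}}\rfloor$, and abbreviate $P_d=P(n,d)$.

\begin{lemma}\label{l:P}
For $d_2\le d\le d_*$, we have $\log P_d=2C\sqrt m+O(\log n)$. If also $m\ge n^{3/5}/2$, then
\[ \log P_d\,=\,f(d)+O\bigl(e^{-n^{1/8}}\bigr). \]
\end{lemma}

\begin{proof}
By~\eqref{gf}, the difference $p_2(m)-P_d$ counts the pairs having a part larger than~$d$. It vanishes for $m\le d$. Otherwise it is at most
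\[ 2\sum_{k>d}p_2(m-k)\,\le\,2m\,e^{2C\sqrt{m-d}}\,\le\,2m\,e^{2C\sqrt m-Cd/\sqrt m}. \]
Since $d/\sqrt m\gg n^{1/7}$, both claims follow from~\eqref{rad}.
\end{proof}

\begin{lemma}\label{l:lambda}
For $d_2<d<d_*$, let $2\lambda_d=2\log P_d-\log P_{d-1}-\log P_{d+1}$. If $m<n^{3/5}$, then $\lambda_d\gg n^{1/10}$. If $m\ge n^{3/5}$, then $\lambda_d\asymp n/m^{3/2}$ and
\begin{equation}\label{lam}
\lambda_d=-\frac{f''(d)}2+O\Bigl(\frac{\lambda_d}r\Bigr),\qquad
\frac12\log\frac{P_{d-1}}{P_{d+1}}=-f'(d)+O\Bigl(\frac{\lambda_d}r\Bigr).
\end{equation}
In all cases, $\lambda_d\gg n^{-1/14}$.
\end{lemma}

\begin{proof}
The second derivative of $\sqrt{n-x^2}$ is $-n(n-x^2)^{-3/2}$. For $m<n^{3/5}$ and $|x-d|<1$, it is at most $-cn^{1/10}$, so the first part of Lemma~\ref{l:P} suffices. For $m\ge n^{3/5}$, use the second part, Taylor's formula and~\eqref{ders}. The last bound holds since $m\le5n^{5/7}$.
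\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:large}]
The numbers $s_d$ increase strictly because all $\lambda_d$ are positive.

We next compute the phase at $d=d_1$, where $m\sim n^{5/7}$. By \eqref{ders} and~\eqref{lam},
\[ L:=\log s_{d_1}=L_0+O(n^{-3/14}),\qquad L_0:=Cd_1/\sqrt m\sim Cn^{1/7}. \]
Let $H(z)=\sqrt{z^2+C^2}$. Then $H'(L_0)=d_1/\sqrt n$ exactly, and $H''\ll L^{-3}$, $H'''\ll L^{-4}$ within bounded distance of~$L$. By~\eqref{larges},
\[ S\,=\,\im H\Bigl(L+\frac{\pi i}2\Bigr)+O(e^{-L})\,=\,\frac\pi2\,H'(L)+O(L^{-4})\,=\,\frac{\pi d_1}{2\sqrt n}+O(n^{-4/7}). \]
As $\arg A$ and $\arg\kappa$ are $O(1/L)$, we obtain $\psi(s_{d_1})=\pi d_1+O(n^{-1/14})$.

It remains to prove~\eqref{signs}. Fix $d_1\le d<d_*$, and let $\lambda=\lambda_d$ and $v_k=P_{d+k}\,s_d^{2k}/P_d$. We must show that
\[ \Sigma\,:=\,\sum_k(-1)^kv_k\,>\,0 . \]
We have $v_0=1$ and $v_{\pm1}=e^{-\lambda}$. By Lemma~\ref{l:lambda}, in the range $d_2\le d+k\le d_*$ the terms decrease on both sides of $k=0$, and $v_k\le\exp(-cn^{-1/14}k^2)$.

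The terms with $d+k<d_2$ are negligible. Indeed, $2C\sqrt{n-x^2}+2x\log s_d$ is increasing on $[0,d_2]$, since the first summand has slope at least $-Cn^{1/7}$ and $s_d\ge s_{d_1}$. Using $P_x\le e^{2C\sqrt{n-x^2}}$, Lemma~\ref{l:P} and $d-d_2\gg n^{3/14}$, we get
\begin{equation}\label{head}
\sum_{d+k<d_2}v_k\,\le\,n^{O(1)}\,v_{d_2-d}\,\le\,\exp(-cn^{5/14}).
\end{equation}

If $\lambda\ge1$, the alternating series bound gives $\Sigma\ge1-2/e-o(1)>0$.

Suppose now that $\lambda<1$. By Lemma~\ref{l:lambda}, we then have $n^{2/3}\ll m\ll n^{5/7}$. Choose $W\in\mathbb Z+\frac12$ with $W=\lambda^{-1}\log n+O(1)$. Then $W=o(r)$, and
\[ \frac{\lambda W^3}r\,\ll\,\frac{m^2\log^3n}{n^{3/2}}\,=\,o(1). \]
Let $V(z)=\exp\bigl(f(d+z)-f(d)+2z\log s_d\bigr)$. By \eqref{ders} and~\eqref{lam},
\begin{equation}\label{gauss}
V(z)\,=\,e^{-\lambda z^2}\bigl(1+o(1)\bigr)\qquad\text{for complex $z$ with }|z|\le2W .
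\end{equation}
We compare $\Sigma$ with the theta series, which by Poisson summation satisfies
\[ \Theta:=\sum_{k\in\mathbb Z}(-1)^ke^{-\lambda k^2}=\sqrt{\frac\pi\lambda}\,\sum_{k\in\mathbb Z}e^{-\pi^2(k+1/2)^2/\lambda}\,\ge\,\frac{e^{-\pi^2/(4\lambda)}}{\sqrt\lambda}\,\ge\,e^{-O(n^{1/14})}. \]
For $|k|<W$, Lemma~\ref{l:P} gives $v_k=V(k)+O(e^{-n^{1/8}})$. By monotonicity, \eqref{head} and~\eqref{gauss}, the terms with $|k|>W$ in both $\Sigma$ and $\Theta$ sum to
\[ O\bigl(\sqrt n\,e^{-(\log n)^2/(2\lambda)}+e^{-cn^{5/14}}\bigr)\,=\,o(\Theta). \]
Hence, by the residue theorem,
\[ \Sigma-\Theta\,=\,\frac1{2i}\oint\frac{V(z)-e^{-\lambda z^2}}{\sin\pi z}\,dz+o(\Theta), \]
where the contour is the rectangle with corners $\pm W\pm iY$ and $Y=\pi/(2\lambda)$. On the horizontal sides, \eqref{gauss} bounds the integrand by $o(1)\exp\bigl(-\lambda(\re z)^2-\pi^2/(4\lambda)\bigr)$. On the vertical sides it is $O(e^{-\lambda W^2})$. All four sides contribute $o(\Theta)$, so $\Sigma=\Theta\,(1+o(1))>0$.
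\end{proof}

\section{Distribution of the roots}\label{sec:dist}

\noindent
Newton's inequalities and the factorization of $D_n$ into real linear factors give the following.

\begin{cor}\label{cor:lc}
For $n\ge n_0$, we have $P(n,d)^2>P(n,d-1)\,P(n,d+1)$ for all $1\le d\le\sqrt n$. The side of the Durfee square of a uniform random partition of $n$ is distributed as a sum of independent Bernoulli variables.
\end{cor}

\begin{cor}\label{cor:count}
Fix $s>0$. As $n\to\infty$, the number of roots of $D_n$ in $[-s^2,0]$ is
\[ \frac{2\sqrt n}{\pi}\,\im\sqrt{-2\Li_2(-is)}\,+\,O(1). \]
\end{cor}

\begin{proof}
Call this number $\nu$. For large $n$ we have $s_{d_0}<s<s_{d_1}$. By the proof of Theorem~\ref{main}, the interval $[-s_d^2,0]$ contains exactly $d$ roots. Counting sign changes on $[s_{d_0},s]$ and on $[s,s_{d_1}]$ by Proposition~\ref{p:mid}, we get
\[ \nu-d_0\,\ge\,\psi(s)/\pi-d_0-O(1),\qquad d_1-\nu\,\ge\,d_1-\psi(s)/\pi-O(1). \]
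Thus $\nu=\psi(s)/\pi+O(1)$, and the result follows from~\eqref{Z}.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The real-rootedness conjecture}
Canfield, Corteel and Savage~\cite{CCS} arrived at Conjecture~\ref{con} by computer experiment. In its support they found an asymptotic formula for $P(n,d)$, and proved asymptotic forms of normality, unimodality and log-concavity. See also Canfield~\cite{Ca} and Mutafchiev~\cite{Mu}. An estimate of $P(n,d)$ with relative error $o(1)$ cannot decide the signs in~\eqref{signs}, because of the cancellation. We know of no earlier proof of the conjecture for infinitely many~$n$.

For fixed $0<q<1$, the series $\sum_nD_n(y)q^n$ is a Jackson $q$-Bessel function, up to normalization, and Ismail~\cite{Is} proved that its zeros are real. This property does not pass formally to the coefficients of~$q^n$.

\subsection{Historical background}
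Log-concavity of $p(n)$ is due to Nicolas~\cite{Ni} and, independently, to DeSalvo and Pak~\cite{DP}. Lemma~\ref{l:lambda} is the second-difference argument of~\cite{DP}, applied to $p_2(n-d^2)$. Griffin, Ono, Rolen and Zagier~\cite{GORZ} used the Hardy--Ramanujan main term to prove eventual real-rootedness of the Jensen polynomials of~$p(n)$. There the degree is fixed, while here it grows with~$n$. For recent log-concavity theorems on the rank and the crank, see~\cite{MSZ}.

Several of our tools are borrowed. The constant term formula behind~\eqref{J} is the generating function for Frobenius symbols~\cite{An}. The circle method for weighted partitions goes back to Wright~\cite{Wr}. Boyer and Goh~\cite{BG} used it to study zeros of partition polynomials, by comparing real parts of square roots of dilogarithms. The case $\lambda\ge1$ in Section~\ref{sec:large} is Hutchinson's argument~\cite{Hu}.

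\subsection{Computer calculations}
The proofs use none. The main term is accurate quite early: for $n=10$ we have $D_{10}(-1)=18$, while $2\re Z(1)\approx18.8$. However, some of our error terms decay only like $n^{-1/14}\log^3n$. The value of $n_0$ they yield would be far beyond the reach of a direct check, so closing the remaining cases will need sharper estimates or a different idea.

\subsection{Combinatorial proof}
By Corollary~\ref{cor:lc}, the Durfee square behaves like a sum of independent coin tosses, but we have no combinatorial model for them. A determinantal formula for $D_n$, or an interlacing recurrence, might prove Conjecture~\ref{con} for every~$n$.

\subsection{Other families}
Real roots were observed in~\cite{CCS} for the Durfee polynomials of several restricted families of partitions as well. We have not treated these. The point to check first is the analogue of the inequality $R^2>a$, which through Lemma~\ref{l:minor} makes $q=1$ dominate all other roots of unity along the whole negative axis.

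\end{document}
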